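\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[Tile digit sets for $b=p^\alpha q$]
{A short proof of the classification of tile digit sets for $b=p^\alpha q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai, Lau and Rao proved that the tile digit sets for a base $b=p^\alpha q$
($p,q$ primes) are exactly the modulo product-forms of some order. We give a
short, self-contained proof for all $\alpha$. One elementary lemma on
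polynomials with non-negative coefficients replaces the theory of integer
tiles, and one extremal choice replaces the classification of blockings in
the cyclotomic tree. We also give a brief, independent proof of their theorem
that every tile digit set in $\Z^s$ tiles $\Z^s$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an expanding $s\times s$ integer matrix, and let $\D\subset\Z^s$
have $b=|\det A|$ elements. The compact set
\[
T=T(A,\D)=\Big\{\sum_{k\ge1}A^{-k}d_k:\ d_k\in\D\Big\}
\]
satisfies $AT=T+\D$. If $T$ has an interior point, then it tiles $\R^s$ by
translations, and $\D$ is called a \emph{tile digit set}. On the line we take
$A=b\ge2$ and keep the standing convention of \cite{LLR2}: a \emph{digit set}
is a $b$-element subset of $\Z^+=\{0,1,2,\dots\}$ with $0\in\D$ and
$\gcd(\D)=1$.

Complete residue systems are tile digit sets \cite{B}, and so are the
product-forms of Odlyzko \cite{O} and of Lagarias and Wang \cite{LW}. All tile
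digit sets were found for $b=p^\alpha$ in \cite{LW} and for $b=pq$ in
\cite{LR}. Lai, Lau and Rao introduced the modulo product-forms of higher order
in \cite{LLR1} (see Definition \ref{def}), and then proved the following
\cite[Theorem 1.3]{LLR2}.

\begin{theorem}\label{main}
Let $b=p^\alpha q$ with $p,q$ primes. A digit set $\D$ is a tile digit set for
$b$ if and only if it is a modulo product-form of order $k$ for some $k\ge1$.
\end{theorem}

The hard direction is necessity. The proof in \cite{LLR2} starts from another
result of that paper \cite[Theorem 1.2]{LLR2}.

\begin{theorem}\label{integer}
If $\D\subset\Z^s$ is a tile digit set for $A$, then
$\D\oplus\mathcal L=\Z^s$ for some $\mathcal L\subset\Z^s$.
\end{theorem}

Theorem \ref{integer} makes available the structure theorems of de Bruijn
\cite{dB}, Sands \cite{S}, and Coven and Meyerowitz \cite{CM}. These are used
to sort the admissible blockings of a tree of cyclotomic polynomials into three
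types, and each type is then turned into a product-form. The details are given
for $\alpha=2$ and outlined for general $\alpha$.

We know of no other proof of Theorem \ref{main}. An and Lai \cite{AL} take the
classification as an input to their work on spectral measures. Li and Rao
\cite{LiR} on $\R$, and An and He \cite{AH} on $\R^s$, characterize the tile
digit sets of every base by a skew-product structure. Their condition concerns
an iterate $\D+A\D+\dots+A^{N-1}\D$, and does not present $\D$ itself as a
modulo product-form.

Our proof goes directly from Kenyon's criterion to the product-form, and it has
two new points. The first is that the factorization lemma
\cite[Lemma 4.7]{LLR2} needs no tiling hypothesis. A count of coefficients
proves it (Lemma \ref{key}), so neither Theorem \ref{integer} nor the three
structure theorems are used. The second is to choose, among the factors
$\Phi_q(x^{p^cq^n})$ of the mask polynomial of $\D$, one that maximizes
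$h=c-\alpha n$. This single number yields all the other factors we need, without
trees or types (Theorem \ref{three}), and the product-form is built by
induction on it. The remaining steps adapt arguments from \cite{LLR1,LLR2}; they
are credited where they occur and proved in full.

Section 2 contains Kenyon's criterion and, although we do not need it, a short
proof of Theorem \ref{integer}. Section 3 defines the modulo product-forms and
proves sufficiency. Section 4 has two lemmas on polynomials, and Section 5
proves necessity for $p\ne q$ and $\alpha\ge1$. The easier case of a prime
power is among the remarks of Section 6.

\section{Tile digit sets}

We write $|\cdot|$ for Lebesgue measure. The set $A^kT$ has measure $b^k|T|$ and
is the union of the $b^k$ translates
\begin{equation}\label{translates}
T+d_0+Ad_1+\dots+A^{k-1}d_{k-1},\qquad d_0,\dots,d_{k-1}\in\D .
\end{equation}
Hence any two of these translates meet in a null set.

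\begin{proof}[Proof of Theorem \ref{integer}]
Since $\partial T$ is nowhere dense, Baire's theorem gives a point
$y\notin\partial T+\Z^s$. The sets \eqref{translates} have disjoint interiors
and their boundaries miss $y+\Z^s$, so a point of $y+\Z^s$ lies in at most one
of them. Thus $\mathcal B_k=\{z\in\Z^s: y+z\in A^kT\}$ satisfies
\[
\mathcal B_k=\mathcal B_0\oplus\D\oplus A\D\oplus\dots\oplus A^{k-1}\D .
\]
The sets $A^kT$ contain balls of unbounded radius. After a translation we
therefore get, for each $N$, a set $\mathcal L_N\subset\Z^s$ with
$\D\oplus\mathcal L_N\supset\{-N,\dots,N\}^s$. Along a subsequence, the
indicator functions of the $\mathcal L_N$ converge pointwise to that of a set
$\mathcal L$. As $\D$ is finite, $\D\oplus\mathcal L=\Z^s$.
\end{proof}

The integer points of a translate of $T$ are also used in \cite{LLR2} and
\cite{AH}, there together with a tiling set of $T$.

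From now on $s=1$. The \emph{mask polynomial} of a finite set
$\mathcal X\subset\Z^+$ is $P_{\mathcal X}(x)=\sum_{d\in\mathcal X}x^d$. We put
$e(\xi)=e^{2\pi i\xi}$, $u^+=\max(u,0)$ and $\E_r=\{0,1,\dots,r-1\}$. The next
criterion is due to Kenyon \cite{K} (see also \cite{LW}). We include the
standard proof.

\begin{theorem}\label{kenyon}
Let $\#\D=b$. Then $\D$ is a tile digit set if and only if for every integer
$m\ge1$ there is $k\ge1$ with $P_\D(e(m/b^k))=0$.
\end{theorem}

\begin{proof}
Let $\mu$ be the distribution of $\sum_{k\ge1}b^{-k}d_k$, where the $d_k$ are
independent and uniform in $\D$. Then
$\widehat\mu(\xi)=\prod_{k\ge1}b^{-1}P_\D(e(\xi/b^k))$. The factors are
$1+O(b^{-k})$, so the condition says that $\widehat\mu$ vanishes on
$\Z\setminus\{0\}$. If it does, then $\mu$ projects to Lebesgue measure on
$\R/\Z$. Hence $T+\Z=\R$, and $T$ has an interior point by Baire's theorem.

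Conversely, let $|T|>0$. By the case $k=1$ of \eqref{translates}, the Fourier
transform $f$ of $1_T$ satisfies $f(\xi)=b^{-1}P_\D(e(\xi/b))f(\xi/b)$, so
$f=|T|\widehat\mu$. For an integer $m\ne0$, the Riemann--Lebesgue lemma gives
$\widehat\mu(m)=\widehat\mu(b^km)\to0$.
\end{proof}

Let $\Phi_d$ be the $d$-th cyclotomic polynomial. We use the following textbook
facts, in which $p,q$ are any two distinct primes, $a\ge1$ and $j\ge0$. We have
$\Phi_{pd}(x)=\Phi_d(x^p)$ if $p\mid d$, and
\begin{equation}\label{cyc}
\Phi_p(x^{p^{a-1}q^j})=\Phi_{p^a}(x)\Phi_{p^aq}(x)\cdots\Phi_{p^aq^j}(x).
\end{equation}
The polynomial $\Phi_p$ is irreducible over $\mathbb Q(e(1/q^j))$. Finally
$\Phi_{p^a}(1)=p$, so that for $F\in\Z[x]$,
\begin{equation}\label{count}
\Phi_{p^a}\mid F\ \text{ for $r$ distinct values }a\ge1
\quad\Longrightarrow\quad p^r\mid F(1).
\end{equation}

\section{Modulo product-forms}

For finite sets, $\mathcal X\equiv\mathcal Y\pmod n$ means that $x^n-1$ divides
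$P_{\mathcal X}-P_{\mathcal Y}$. We state Definitions 3.1 and 3.2 of
\cite{LLR2} as a single recursion.

\begin{Def}\label{def}
A \emph{modulo product-form of order $0$} is a complete residue system modulo
$b$. Its \emph{kernel} is $(x^b-1)/(x-1)$.

Let $\G$ be a modulo product-form of order $k-1$ with kernel $K_\G$. Take a
decomposition $\G=\G_0\oplus\dots\oplus\G_\ell$ and integers
$0=r_0\le r_1\le\dots\le r_\ell$. Let $\Psi_i$ be the product of the cyclotomic
polynomials that divide both $P_{\G_i}$ and $K_\G$, and put
\[
K^{(i)}(x)=\prod_{j=0}^i\Psi_j(x^{b^{r_j}}),\qquad
n_i=\operatorname{lcm}\{d:\ \Phi_d\mid K^{(i)}\}.
\]
If the sets $\D^{(0)},\dots,\D^{(\ell)}$ satisfy
\begin{equation}\label{mpf}
\D^{(0)}\equiv\G_0\pmod{n_0},\qquad
\D^{(i)}\equiv\D^{(i-1)}\oplus b^{r_i}\G_i\pmod{n_i}\quad(1\le i\le\ell),
\end{equation}
then $\D=\D^{(\ell)}$ is a \emph{modulo product-form of order $k$}, with kernel
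$K_\D=K^{(\ell)}$.
\end{Def}

\begin{Prop}[\cite{LLR1}]\label{suff}
Every modulo product-form $\D$ is a tile digit set.
\end{Prop}

\begin{proof}
Clearly $\#\D=b$. By Theorem \ref{kenyon} it suffices to show that (a) every zero
of $K_\D$ is a zero of $P_\D$, and (b) for each $m\ge1$, some $e(m/b^k)$ with
$k\ge1$ is a zero of $K_\D$. We use induction on the order. In order $0$, (a) is
clear, and for (b) we take the least $k$ with $b^k\nmid m$.

Assume (a) and (b) for $\G$. The zeros of $K^{(i)}$ are $n_i$-th roots of unity,
so by \eqref{mpf} and induction on $i$ they are zeros of $P_{\D^{(i)}}$. This
gives (a). A zero $e(m/b^k)$ of $K_\G$ is a zero of $P_\G=\prod_iP_{\G_i}$, hence
of some $\Psi_i$. Then $e(m/b^{k+r_i})$ is a zero of $K_\D$, which gives (b).
\end{proof}

\section{Polynomials with non-negative coefficients}

Let $\Z^+[x]$ be the set of polynomials with coefficients in $\Z^+$. For the
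mask polynomial of an integer tile with $p^\alpha q$ elements, the next lemma is
\cite[Lemma 4.7]{LLR2}. As in that proof, we split a polynomial according to the
exponents modulo $p$, and the case $i=1$ uses the irreducibility argument
familiar from vanishing sums of roots of unity \cite{dB,LL}. The new feature is
the hypothesis on $F(1)$, which makes the induction work without a tiling.

\begin{Lem}\label{key}
Let $p\ne q$ be primes and let $I$ be a finite set of positive integers. Suppose
that $F\in\Z^+[x]$ is divisible by $\Phi_{p^a}$ for all $a\in I$, and that
\[
F(1)=p^{\#I}w,\qquad p\nmid w,\quad w\le q .
\]
If $\Phi_{p^iq^j}\mid F$, where $i,j\ge0$ and $i\notin I$, then $j\ge1$ and
$\Phi_q(x^{p^iq^{j-1}})\mid F$.
\end{Lem}

\begin{proof}
If $j=0$, then $F(1)=0$ (when $i=0$) or $p^{\#I+1}\mid F(1)$ (when $i\ge1$).
Both contradict $p\nmid w$, so $j\ge1$. We use induction on $i$. The case $i=0$
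is the identity $\Phi_{q^j}(x)=\Phi_q(x^{q^{j-1}})$.

Let $i\ge1$ and write $F(x)=\sum_{t=0}^{p-1}x^tF_t(x^p)$ with $F_t\in\Z^+[x]$.
Comparing exponents modulo $p$, we see that a polynomial $H(x^p)$ divides $F$ if
and only if $H$ divides every $F_t$. So we have to prove
\begin{equation}\label{goal}
\Phi_q(x^{p^{i-1}q^{j-1}})\mid F_t
\end{equation}
for every $t$. The same observation shows that $\Phi_{p^a}\mid F_t$ for all $a$
in $I'=\{a\ge1:a+1\in I\}$. By \eqref{count}, $F_t(1)=p^{\#I'}w_t$ with
$w_t\in\Z^+$. If $1\in I$, then $\Phi_p\mid F$ makes the numbers $F_t(1)$ equal,
so $w_t=w$ for all $t$. If $1\notin I$, then $\sum_tw_t=w$.

\smallskip
\noindent\textbf{Case 1}: $i=1$. Here $1\notin I$. Put $\omega=e(1/p)$ and
$\eta=e(1/q^j)$. We have $0=F(\omega\eta)=\sum_t\omega^t\,\eta^tF_t(\eta^p)$, and
$\Phi_p$ is irreducible over $\mathbb Q(\eta)$. Hence the number
$\eta^tF_t(\eta^p)$ does not depend on $t$. So the polynomials $x^tF_t(x^p)$ are
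congruent to each other modulo $\Phi_{q^j}$, and setting $x=1$ shows that the
$w_t$ are congruent modulo $q$. They are not all equal, since $p\nmid w$, and
they lie in $[0,q]$. Thus one of them is $0$, and the corresponding $F_t$ is the
zero polynomial. It follows that $F_t(\eta^p)=0$ for every $t$. This is
\eqref{goal}, because $\eta^p$ has order $q^j$.

\smallskip
\noindent\textbf{Case 2}: $i\ge2$. Now $\Phi_{p^{i-1}q^j}$ divides every $F_t$,
and $i-1\notin I'$. By induction, \eqref{goal} holds for each $t$ with
$p\nmid w_t$. If $1\in I$, this covers all $t$. If $1\notin I$, it covers at least
one $t$. For that $t$, setting $x=1$ in \eqref{goal} gives $q\mid w_t$, so
$w_t\ge q\ge w$. All the other $F_t$ are then zero, and satisfy \eqref{goal}
trivially.
\end{proof}

The second lemma isolates the repeated division used in the proofs of Theorems
4.3 and 5.5 of \cite{LLR2}. Note that $\Phi_r(x^m)$ is the mask polynomial of
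$m\E_r$ when $r$ is prime.

\begin{Lem}\label{chain}
Let $p_0,\dots,p_\ell$ be primes, not necessarily distinct, and let
$m_0,\dots,m_\ell$ be positive integers with $p_{i-1}m_{i-1}\mid m_i$ for
$1\le i\le\ell$. Suppose that $F\in\Z^+[x]$ is divisible by every
$\Phi_{p_i}(x^{m_i})$, and that $F(1)=p_0\cdots p_\ell$. Then there are a
one-point set $\D^{(-1)}$ and sets $\D^{(0)},\dots,\D^{(\ell)}$ such that
$F=P_{\D^{(\ell)}}$ and
\begin{equation}\label{peel}
\D^{(i)}\equiv\D^{(i-1)}\oplus m_i\E_{p_i}\pmod{p_im_i},\qquad 0\le i\le\ell .
\end{equation}
\end{Lem}

\begin{proof}
Put $r=p_\ell$ and $m=m_\ell$, and let $R$ be the remainder of
$F(x)/\Phi_r(x^m)$ modulo $x^m-1$. Then $\Phi_r(x^m)R(x)$ is the remainder of
$F$ modulo $x^{rm}-1$. Its coefficients are those of $R$, repeated $r$ times.
They are also the sums of the coefficients of $F$ over the residue classes modulo
$rm$. Hence $R\in\Z^+[x]$ and $R(1)=F(1)/r$.

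If $\ell=0$, then $R(1)=1$ and $R$ is the mask polynomial of a point. If
$\ell\ge1$, then each $\Phi_{p_i}(x^{m_i})$ with $i<\ell$ divides $x^m-1$, and
hence divides $R$ because $F\equiv rR\pmod{x^m-1}$; so we may apply induction to
$R$. In both cases $R=P_{\D^{(\ell-1)}}$ for a set
$\D^{(\ell-1)}\subset[0,m)$. The sums above are therefore $0$ or $1$, so $F$ is
the mask polynomial of a set $\D^{(\ell)}$, and \eqref{peel} holds for $i=\ell$.
\end{proof}

\section{The classification for $b=p^\alpha q$}

\begin{theorem}\label{three}
Let $b=p^\alpha q$, where $p\ne q$ are primes and $\alpha\ge1$. For a digit set
$\D$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\D$ is a tile digit set.
\item[(ii)] There are integers $c,n\ge0$ and a complete residue system $I$ modulo
$\alpha$, consisting of positive integers, such that $P_\D$ is divisible by each
of
\[
\Phi_q(x^{p^cq^n})\qquad\text{and}\qquad\Phi_p(x^{p^{a-1}q^{j_a}})\quad(a\in I),
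\]
where $h=c-\alpha n$ and $j_a=\lceil(a-h)/\alpha\rceil^+$.
\item[(iii)] $\D$ is a modulo product-form of some order $k\ge1$.
\end{enumerate}
Whenever {\rm(ii)} holds, $h\ge0$ and one can take
$k=\max(1,\lceil h/\alpha\rceil)$.
\end{theorem}

Proposition \ref{suff} gives (iii)$\Rightarrow$(i).

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(ii)}]
Given $u,v\in\Z$, apply Theorem \ref{kenyon} to $m=p^{\alpha N-u}q^{N-v}$ with
$N$ large, and put $t=k-N$. Computing the order of $e(m/b^k)$, we find that
\begin{equation}\label{line}
\Phi_{p^{(u+\alpha t)^+}q^{(v+t)^+}}\mid P_\D\qquad\text{for some }t\in\Z .
\end{equation}

First take $v=0$, and $u$ so large that no $\Phi_d$ with $p^u\mid d$ divides
$P_\D$. Then $t<0$, and $u+\alpha t\ge1$ since $P_\D(1)\ne0$. Using $\alpha$
consecutive values of $u$, we get a complete residue system $I$ modulo $\alpha$,
of positive integers, with $\Phi_{p^a}\mid P_\D$ for $a\in I$ (compare
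\cite[Theorem 2.4]{LLR1}). So Lemma \ref{key} applies to $P_\D$, with $w=q$.

Let $\Gamma$ be the finite set of pairs $(c,n)$ of non-negative integers with
$\Phi_q(x^{p^cq^n})\mid P_\D$. We claim that for $a\in I$ and $j\ge1$,
\begin{equation}\label{claim}
\Phi_{p^aq^j}\nmid P_\D\quad\Longrightarrow\quad
c-\alpha n\ge a-\alpha(j-1)\ \text{ for some }(c,n)\in\Gamma .
\end{equation}
Indeed, apply \eqref{line} to $(u,v)=(a,j)$. The hypothesis forces $t\ne0$. Hence
$c=(a+\alpha t)^+$ is not in $I$, because $0\notin I$ and $a$ is the only element
of $I$ in its class modulo $\alpha$. By Lemma \ref{key}, $n=j+t-1$ is
non-negative and $(c,n)\in\Gamma$. Since $c\ge a+\alpha t$, the claim follows.

Taking $j$ large in \eqref{claim} shows that $\Gamma\ne\emptyset$. Choose
$(c,n)\in\Gamma$ with $h=c-\alpha n$ maximal. If $1\le j\le j_a$, then
$a-\alpha(j-1)>h$, so $\Phi_{p^aq^j}\mid P_\D$ by \eqref{claim}. Together with
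$\Phi_{p^a}\mid P_\D$ and \eqref{cyc}, this proves (ii).
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(iii)}]
The number $j_a=(n+\lceil(a-c)/\alpha\rceil)^+$ is non-decreasing in $a$. It is at
most $n$ for $a\le c$, and at least $n+1$ for $a>c$. List the pairs
$(p,\,p^{a-1}q^{j_a})$ by increasing $a\in I$, and insert $(q,\,p^cq^n)$ after
those with $a\le c$ and before those with $a>c$. The resulting list
$(p_i,m_i)$, $0\le i\le\alpha$, satisfies $p_{i-1}m_{i-1}\mid m_i$. Lemma
\ref{chain} now gives \eqref{peel} with $\D^{(\alpha)}=\D$.

By \eqref{peel}, $\D$ lies in one residue class modulo $m_0$. As $0\in\D$ and
$\gcd(\D)=1$, we have $m_0=1$, and so $\D^{(0)}\equiv\E_{p_0}\pmod{p_0}$. Also,
$m_0=1$ means that either $c=n=0$, or $1\in I$ and $j_1=0$. In both cases
$h\ge0$.

Write $m_i=b^{r_i}g_i$ with $b\nmid g_i$. Then
$0=r_0\le r_1\le\dots\le r_\alpha$. Put
\[
\G_i=g_i\E_{p_i},\qquad \G=\G_0+\dots+\G_\alpha .
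\]
Suppose that this sum is direct and that $\G$ is a modulo product-form of order
$k-1$. In Definition \ref{def}, whatever the kernel of $\G$ is,
$\Psi_j(x^{b^{r_j}})$ divides $P_{\G_j}(x^{b^{r_j}})=\Phi_{p_j}(x^{m_j})$, which
divides $x^{p_im_i}-1$ for $j\le i$. Hence $n_i\mid p_im_i$. So \eqref{peel}
implies \eqref{mpf}, and $\D$ is a modulo product-form of order $k$.

It remains to verify the supposition for $k=\max(1,\lceil h/\alpha\rceil)$.
Arguing by induction, we may assume that the implication, with the stated order,
holds for all digit sets satisfying (ii) with a smaller value of $h$. Since
$p^cq^n=b^np^h$, the summand of $\G$ with $q$ elements is $p^h\E_q$.

\smallskip
\noindent\textbf{Case 1}: $0\le h\le\alpha$. Write $a\in I$ as $\alpha r+t$ with
$r\ge0$ and $1\le t\le\alpha$; each $t$ occurs once. Then $p^{a-1}q^{j_a}$ equals
$b^rp^{t-1}$ if $t\le h$, and $b^rp^{t-1}q$ if $t>h$. Thus
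\[
\G=\bigoplus_{t=1}^{h}p^{t-1}\E_p\ \oplus\ p^h\E_q\ \oplus
\bigoplus_{t=h+1}^{\alpha}p^{t-1}q\,\E_p=\{0,1,\dots,b-1\},
\]
which has order $0$.

\smallskip
\noindent\textbf{Case 2}: $h>\alpha$. Put $a'=a-\alpha j_a$, so that
$p^{a-1}q^{j_a}=b^{j_a}p^{a'-1}$. We have $a'\le h$, and either $a'=a$ or
$a'>h-\alpha$. So the $a'$ form a complete residue system
$I'\subset\{1,\dots,h\}$ modulo $\alpha$. By uniqueness of base $p$ expansions,
\[
\G=\bigoplus_{a'\in I'}p^{a'-1}\E_p\ \oplus\ p^h\E_q,\qquad
P_\G=\prod_{a'\in I'}\Phi_{p^{a'}}\cdot\prod_{i=0}^h\Phi_{p^iq}.
\]
The set $\G$ has $b$ elements and contains $0$ and $g_0=1$, so it is a digit set.
By \eqref{cyc}, $P_\G$ is divisible by $\Phi_q(x^{p^{h-\alpha}})$, and by
$\Phi_p(x^{p^{a'-1}q^j})$ for $a'\in I'$ and $j\in\{0,1\}$. Since
$\lceil(a'-(h-\alpha))/\alpha\rceil\le1$, the set $\G$ satisfies (ii) with
$(h-\alpha,0,I')$ in place of $(c,n,I)$. By induction it is a modulo product-form
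of order $\lceil h/\alpha\rceil-1$.
\end{proof}

In Case 2 the factors $\Phi_{p^{a'}q}$ come from the summand $p^h\E_q$, and at the
next stage they are regrouped with the $\Phi_{p^{a'}}$. This idea is due to Lai,
Lau and Rao; see \cite[Lemma 5.6]{LLR2} and the remark that follows it.

\begin{Example}
Let $b=12$ and $\D=\{0,1\}\oplus\{0,32\}\oplus\{0,64,128\}$. Condition (ii) holds
with $I=\{1,6\}$ and $(c,n)=(4,0)$. Then $(m_0,m_1,m_2)=(1,16,96)$ and
$\G=\{0,1\}\oplus\{0,16,32\}\oplus\{0,8\}$. For $\G$ we have $I=\{1,4\}$ and
$(c,n)=(2,0)$. This gives $(m_0,m_1,m_2)=(1,4,24)$ and leads to
$\{0,1\}\oplus\{0,4,8\}\oplus\{0,2\}=\E_{12}$. So $\D$ is a modulo product-form of
order $2$.
\end{Example}

\section{Some remarks}

The statement of Theorem \ref{main} also allows $b$ to be a prime power, say
$b=p^\gamma$. Here Lemma \ref{key} is not needed. Theorem \ref{kenyon} with
$m=1,p,\dots,p^{\gamma-1}$ gives a complete residue system $I$ modulo $\gamma$, of
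positive integers, with $\Phi_{p^a}\mid P_\D$ for $a\in I$. Apply Lemma
\ref{chain} with the numbers $p^{a-1}$, $a\in I$, as the $m_i$, and form $\G$ as
in Section 5. The $g_i$ are $1,p,\dots,p^{\gamma-1}$ in some order, so $\G=\E_b$.
As before $m_0=1$ and $n_i\mid pm_i$, so $\D$ is a modulo product-form of order
$1$. This completes the proof of Theorem \ref{main}.

\medskip

Theorem \ref{three} also recovers finer information from \cite{LLR2}. For $h=0$
and $h=1$, the product of the polynomials in (ii) is, respectively, $K_{III}$ and
$K_I$ of \cite[Theorem 5.8]{LLR2}. For $\alpha=2$, the polynomial $K_{II}$ of
\cite[Theorem 5.4]{LLR2} is the case $I=\{1,2m\}$, $h=2(m-\ell+1)$. If
$h>\max I$, then (ii) remains true when $c$ is lowered to $\alpha n+\max I$, since
all the $j_a$ stay equal to $0$. Hence one can always take
\[
k\le\lceil(\max I)/\alpha\rceil .
\]
For $\alpha=2$ and $I=\{1,2m\}$ this is the bound $k\le m$ of
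\cite[Theorem 5.5]{LLR2}. If $1\notin I$, the proof gives $h=0$ and $k=1$.

\medskip

The argument does not extend as it stands to $b=p^\alpha q^\beta$, because Lemma
\ref{key} uses $w\le q$. Some restriction of this kind is necessary. Kiss,
{\L}aba, Marshall and Somlai \cite{KLMS} construct sets, with only two primes
involved, whose cardinality is fully accounted for by their prime-power
cyclotomic factors (condition (T1) of \cite{CM}), and whose mask polynomial is
divisible by some $\Phi_{p^iq^j}$ but by neither $\Phi_{p^i}$ nor $\Phi_{q^j}$.

\begin{thebibliography}{KLMS}

\bibitem[AH]{AH} L.-X. An and T.-T. He, \emph{Translational self-affine tiles in
$\R^n$}, arXiv:2610.16340.

\bibitem[AL]{AL} L.-X. An and C.-K. Lai, \emph{Product-form Hadamard triples and
its spectral self-similar measures}, arXiv:2209.05616.

\bibitem[B]{B} C. Bandt, \emph{Self-similar sets 5. Integer matrices and fractal
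tilings of $\R^n$}, Proc. Amer. Math. Soc. \textbf{112} (1991), 549--562.

\bibitem[CM]{CM} E. M. Coven and A. Meyerowitz, \emph{Tiling the integers with
translates of one finite set}, J. Algebra \textbf{212} (1999), 161--174.

\bibitem[dB]{dB} N. G. de Bruijn, \emph{On the factorization of cyclic groups},
Indag. Math. \textbf{15} (1953), 370--377.

\bibitem[K]{K} R. Kenyon, \emph{Self-replicating tilings}, Contemp. Math.
\textbf{135} (1992), 239--264.

\bibitem[KLMS]{KLMS} G. Kiss, I. {\L}aba, C. Marshall and G. Somlai, \emph{Lower
bounds for mask polynomials with many cyclotomic divisors}, arXiv:2507.11672.

\bibitem[LW]{LW} J. C. Lagarias and Y. Wang, \emph{Integral self-affine tiles in
$\R^n$ I. Standard and nonstandard digit sets}, J. London Math. Soc. \textbf{54}
(1996), 161--179.

\bibitem[LLR1]{LLR1} C.-K. Lai, K.-S. Lau and H. Rao, \emph{Spectral structure of
digit sets of self-similar tiles on $\R^1$}, Trans. Amer. Math. Soc. \textbf{365}
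(2013), 3831--3850.

\bibitem[LLR2]{LLR2} C.-K. Lai, K.-S. Lau and H. Rao, \emph{Classification of tile
digit sets as product-forms}, Trans. Amer. Math. Soc. \textbf{369} (2017),
623--644. Statement numbers refer to arXiv:1305.0202.

\bibitem[LL]{LL} T. Y. Lam and K. H. Leung, \emph{On vanishing sums of roots of
unity}, J. Algebra \textbf{224} (2000), 91--109.

\bibitem[LR]{LR} K.-S. Lau and H. Rao, \emph{On one-dimensional self-similar
tilings and $pq$-tiles}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1401--1414.

\bibitem[LiR]{LiR} Q. Li and H. Rao, \emph{Characterization of self-affine tile
digit sets on $\R^n$}, arXiv:2401.10574.

\bibitem[O]{O} A. M. Odlyzko, \emph{Non-negative digit sets in positional number
systems}, Proc. London Math. Soc. \textbf{37} (1978), 213--229.

\bibitem[S]{S} A. D. Sands, \emph{On Keller's conjecture for certain cyclic
groups}, Proc. Edinburgh Math. Soc. \textbf{22} (1979), 17--21.

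\end{thebibliography}

\end{document}
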